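\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\n}{\mathbf{n}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\col}{col}

\title{Sharp vertex bounds for projected products of simplices\\ and for silhouettes of Minkowski sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sanyal bounded the number of vertices of a Minkowski sum by proving a stronger statement: a polytope combinatorially equivalent to a product of $d$ simplices of dimension $d$ loses at least one vertex under every projection to $\R^d$. We show that the minimum loss is exactly $(d-1)^d$. More generally, for $d$ simplices with $n_1,\dots,n_d$ vertices, the maximum number of vertices of the image is $\prod n_i-\prod(n_i-2)$. For any number of factors we determine the maximum up to a factor independent of the $n_i$. We also determine exactly the maximum number of vertices of a central projection of a Minkowski sum, for any number of summands. The upper bounds use a quadratic form that is anisotropic in characteristic two. The same method proves face-number inequalities predicted by Kalai, Nevo and Novik for balanced $k$-complexes embeddable in $\Sph^{2k}$.
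\end{abstract}

\section{Introduction}

Throughout, $d\ge2$ and $\n=(n_1,\dots,n_r)$ with all $n_i\ge2$. We write $f_0$ for the number of vertices and $\Delta_k$ for the $k$-simplex. Let $e_j$ be the $j$-th elementary symmetric polynomial in $n_1-1,\dots,n_r-1$, with $e_0=1$ and $e_j=0$ for $j<0$. We consider three extremal numbers.

\begin{itemize}
\item $S_d(\n)$ is the maximum of $f_0(P_1+\dots+P_r)$ over polytopes $P_i\subset\R^d$ with at most $n_i$ vertices.
\item $C_d(\n)$ is the maximum of $f_0(\kappa(P_1+\dots+P_r))$. Here $P_i\subset\R^d\times\R$ has at most $n_i$ vertices, the sum lies in $\{(y,h):h>0\}$, and $\kappa(y,h)=y/h$. Thus $C_d(\n)$ is the largest size of the \emph{silhouette} of a Minkowski sum in $\R^{d+1}$ seen from an outside point.
\item $M_d(\n)$ is the maximum of $f_0(\pi P)$ over polytopes $P$ combinatorially equivalent to $\Delta_{n_1-1}\times\dots\times\Delta_{n_r-1}$ and affine maps $\pi\colon P\to\R^d$.
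\end{itemize}

They satisfy
\begin{equation}\label{eq:chain}
S_d(\n)\le C_d(\n)\le M_d(\n)\le n_1\cdots n_r .
\end{equation}
For the first inequality, use the summands $P_i\times\{1/r\}$. For the second, write the sum as the image of the standard product of simplices under an affine map $x\mapsto(y(x),h(x))$. The map $x\mapsto(x,1)/h(x)$ preserves the combinatorial type of the product, and $y(x)/h(x)$ is a linear function of $(x,1)/h(x)$.

\subsection*{Previous results}

For $r<d$ equality holds throughout \eqref{eq:chain}, by Fukuda and Weibel \cite{FW}. Sanyal \cite[Theorem 1.3]{San} proved that
\begin{equation}\label{eq:san1}
S_d(\n)\le\bigl(1-(d+1)^{-r}\bigr)\,n_1\cdots n_r\qquad(r\ge d,\ n_i\ge d+1).
\end{equation}
He derived this from the stronger statement \cite[Theorem 2.2]{San}
\begin{equation}\label{eq:san2}
M_d(d+1,\dots,d+1)\le(d+1)^d-1\qquad(r=d).
\end{equation}
He showed that \eqref{eq:san2} is attained for $d=2$, and remarked that it ``seems to be tight''.

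The problem for ordinary Minkowski sums has since been solved, by Weibel \cite{Wei}, Adiprasito and Sanyal \cite{AS}, and Mont\'ufar, Ren and Zhang \cite{MRZ}:
\[
S_d(\n)=\binom{r-1}{d-1}+e_0+e_1+\dots+e_{d-1}.
\]
So the remaining room for improvement lies in the stronger statement \eqref{eq:san2}, to which this formula does not apply. R\"orig and Sanyal \cite{RS} and Matschke, Pfeifle and Pilaud \cite{MPP} extended \eqref{eq:san2} to other products and to higher skeleta. For vertices, their results give $M_d(\n)\le n_1\cdots n_r-1$ whenever $r\ge d$ and all $n_i\ge3$. This is the best bound on $M_d$ that we know to have been stated.

Some further estimates follow by combining Sanyal's method with known tools. Averaging the obstruction over sub-boxes gives the factor $1-3^{-d}$ when all $n_i\ge3$. When all $n_i=n$, the Upper Bound Theorem gives $O(n^{\lfloor(r+d-1)/2\rfloor})$, and for $r=d$ the Gr\"unbaum--Kalai--Sarkaria inequality \cite{Adi} gives $d(d+1)n^{d-1}$.

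\subsection*{New results}

Our first theorem is the optimal form of \eqref{eq:san2}.

\begin{thm}\label{thm:A}
For $r\ge d$,
\[
M_d(\n)\le\Bigl(1-\prod_{i=1}^d\Bigl(1-\frac2{n_i}\Bigr)\Bigr)\prod_{i=1}^r n_i .
\]
Equality holds if $r=d$, and more generally if $n_i=2$ for all $i>d$. In particular,
\[
M_d(n_1,\dots,n_d)=\prod_{i=1}^d n_i-\prod_{i=1}^d(n_i-2).
\]
\end{thm}

The true value in \eqref{eq:san2} is therefore $(d+1)^d-(d-1)^d$, and \eqref{eq:san2} is tight only for $d=2$:
\[
\begin{array}{l|rrrr}
d&2&3&4&5\\\hline
\text{bound \eqref{eq:san2}}&8&63&624&7775\\
\text{exact value}&8&56&544&6752
\end{array}
\]
Under the hypotheses of \eqref{eq:san1}, the factor in Theorem~\ref{thm:A} is at most $1-(\frac{d-1}{d+1})^d\le\frac89$. So every combinatorial product loses at least a ninth of its vertices, whatever $d$ and $r$ are.

For silhouettes we obtain the exact answer for all parameters.

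\begin{thm}\label{thm:B}
For $r\ge d$,
\[
C_d(\n)=2\,(e_{d-1}+e_{d-3}+e_{d-5}+\cdots).
\]
\end{thm}

For $r=d$ the right side is $\sum_{j}(1-(-1)^{d-j})e_j=\prod n_i-\prod(n_i-2)$, so $C_d=M_d$ in that case. For $r>d$ general combinatorial products behave quite differently. For $n_1\ge\dots\ge n_r$ put
\[
G_d(\n)=(n_1n_2\cdots n_{d-1})\cdot(n_{d+1}\,n_{d+3}\,n_{d+5}\cdots),
\]
where factors with index larger than $r$ are omitted.

\begin{thm}\label{thm:C}
Let $r\ge d$, $n_1\ge\dots\ge n_r$ and $s=\lceil(r-d+1)/2\rceil$. Then
\[
G_d(\n)\le M_d(\n)\le 2^s\,d(d+1)\cdots(d+s-1)\;G_d(\n).
\]
\end{thm}

For fixed $r\ge d$ and all $n_i=n$, this gives $M_d=\Theta(n^{\lfloor(r+d-1)/2\rfloor})$, whereas $S_d$ and $C_d$ are $\Theta(n^{d-1})$. We do not determine $M_d(\n)$ exactly when more than $d$ of the $n_i$ exceed $2$.

The upper bounds on $M_d$ rest on a quantitative version of van Kampen's theorem that the $d$-fold join of three points does not embed in $\Sph^{2d-2}$.

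\begin{thm}\label{thm:D}
Let $V_1,\dots,V_d$ be disjoint sets with $|V_i|=n_i$. Let $L$ be a simplicial complex each of whose facets consists of one element from each $V_i$. If $L$ embeds topologically in $\Sph^{2d-2}$, then
\[
f_{d-1}(L)\le\prod_{i=1}^d n_i-\prod_{i=1}^d(n_i-2)
\qquad\text{and}\qquad
f_{d-1}(L)\le2f_{d-2}(L).
\]
\end{thm}

For $d=2$ this is Euler's bound for planar bipartite graphs. In general, these are the inequalities predicted by the conjecture of Kalai, Nevo and Novik on balanced shifting \cite[Conjecture 8.2]{KNN}. Adiprasito's theorem \cite{Adi} for PL embeddings of arbitrary complexes has $d+1$ in place of $2$.

\paragraph{Sources of ideas.}
The passage from projections to embedded complexes is Sanyal's \cite{San}. The space $U$ in Section~\ref{sec:top} is a specialization of the balanced stress space of \cite{KNN}. Relating algebraic shifting to van Kampen's obstruction was proposed by Sarkaria; see \cite[Chapter 5]{Nevo}. The use of anisotropy over a rational function field of characteristic two is due to Papadakis and Petrotou \cite{PP}, although we need none of their theorems. The constructions use families of parallel hyperplanes as in \cite{FW,MRZ}, deformed products \cite{AZ}, a reflection as in \cite{MPP}, and compositions of sawtooth functions as in \cite{MPCB}.

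\section{A quadratic form}

Fix disjoint sets $V_1,\dots,V_r$ with $|V_i|=n_i$, and let $V$ be their union. Elements of $V_i$ have \emph{colour} $i$. For $R\subseteq[r]=\{1,\dots,r\}$ put $V_R=\prod_{i\in R}V_i$. We identify $\rho=(\rho_i)\in V_R$ with the subset $\{\rho_i:i\in R\}$ of $V$, call it a \emph{partial transversal}, and write $\col\rho=R$. For $\sigma\in V_{[r]}$ let $\sigma_R\in V_R$ be its restriction. For $K\subseteq V_{[r]}$ put $K_R=\{\sigma_R:\sigma\in K\}$.

Let $\F=\F_2(t_a:a\in V)$ be the field of rational functions in independent variables $t_a$, and put $t_\rho=\prod_{a\in\rho}t_a$. Define
\[
Z_i=\Bigl\{f\in\F^{V_i}:\sum_a f(a)=0\Bigr\},\qquad
U_i=\Bigl\{f\in Z_i:\sum_a t_af(a)=0\Bigr\}.
\]
These spaces have dimensions $n_i-1$ and $n_i-2$. The tensor product $Z_R=\bigotimes_{i\in R}Z_i$ consists of the functions on $V_R$ that, for each $i$, lie in $Z_i$ when all coordinates but the $i$-th are fixed. The same description applies to $\bigotimes U_i$.

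For $\gamma\in\F^{V_R}$ and $\alpha,\rho\in V_R$ put
\[
Q(\gamma)=\sum_{\rho\in V_R}t_\rho\,\gamma(\rho)^2,\qquad
w(\alpha,\rho)=\prod_{i\in R}(t_{\alpha_i}+t_{\rho_i}).
\]
Since the characteristic is two, $w(\alpha,\rho)=0$ unless $\alpha$ and $\rho$ are disjoint.

\begin{lem}\label{lem:Q}
\begin{enumerate}
\item[(a)] If $\sum_\rho t_\rho c_\rho^2=0$, where $\rho$ runs over distinct subsets of $V$ and $c_\rho\in\F$, then all $c_\rho$ are zero.
\item[(b)] Let $B$ be a symmetric bilinear form on $Z_R$. If $B(\gamma,\gamma)=Q(\gamma)$ for all $\gamma$ in a spanning set, then this holds for all $\gamma\in Z_R$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Clear denominators, so that the $c_\rho$ are polynomials. In every monomial of $t_\rho c_\rho^2$, the variables with odd exponent are exactly those indexed by $\rho$. So different summands cannot cancel.

(b) In characteristic two, both sides are additive in $\gamma$. Both are multiplied by $\lambda^2$ when $\gamma$ is multiplied by $\lambda$.
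\end{proof}

\section{Proof of Theorem~\ref{thm:D}}\label{sec:top}

We use the classical van Kampen obstruction modulo $2$ in the following form \cite{vK,Sha}; see \cite[Appendix D]{MTW} for an exposition.

\begin{lem}[van Kampen]\label{lem:vK}
Let $k\ge1$, and let $L$ be a finite $k$-dimensional simplicial complex that embeds topologically in $\R^{2k}$. Order its vertices linearly. For disjoint $k$-faces $\sigma,\tau$, let $\nu(\sigma,\tau)\in\F_2$ be $1$ if their vertices alternate in this order, and $0$ otherwise. Then there are $\lambda(\rho,\tau)\in\F_2$, indexed by the pairs of a $(k-1)$-face $\rho$ and a disjoint $k$-face $\tau$, such that for all disjoint $k$-faces $\sigma,\tau$,
\[
\nu(\sigma,\tau)=\sum_{\rho\subset\sigma}\lambda(\rho,\tau)+\sum_{\rho\subset\tau}\lambda(\rho,\sigma).
\]
\end{lem}

Here $\nu$ records the crossings when the vertices are placed on the moment curve in $\R^{2k}$. The lemma says that this cocycle on the unordered deleted product is a coboundary.

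\begin{proof}[Proof of Theorem~\ref{thm:D}]
Let $K\subseteq V_{[d]}$ be the set of facets of $L$, and let $U=U_1\otimes\dots\otimes U_d$. We claim that
\begin{equation}\label{eq:nostress}
\text{no nonzero $\omega\in U$ is supported on $K$.}
\end{equation}
The first inequality follows because $\dim U=\prod(n_i-2)$. The second follows because, for a function supported on $K$, membership in $U$ amounts to two linear equations for each $(d-2)$-face of $L$.

Order $V$ linearly so that $V_1<V_2<\dots<V_d$. On $Z_i$ consider the bilinear form
\[
B_i(f,g)=\sum_{a<b}(t_a+t_b)f(a)g(b).
\]
It is symmetric, since $B_i(f,g)+B_i(g,f)=\sum_{a,b}(t_a+t_b)f(a)g(b)=0$. Also
\[
B_i(f,f)=\sum_a t_af(a)\sum_{b\ne a}f(b)=\sum_a t_af(a)^2 .
\]
Hence $B=B_1\otimes\dots\otimes B_d$ is symmetric on $Z_{[d]}$, and $B(\gamma,\gamma)=Q(\gamma)$ for pure tensors $\gamma$. By Lemma~\ref{lem:Q}(b), every $\omega\in Z_{[d]}$ satisfies
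\begin{equation}\label{eq:Qcross}
Q(\omega)=B(\omega,\omega)=\sum_{\sigma,\tau:\ \sigma_i<\tau_i\ \forall i}\omega(\sigma)\,\omega(\tau)\,w(\sigma,\tau).
\end{equation}

Now let $\omega\in U$ be supported on $K$. Since $d-1<2d-2$, the embedding of $L$ misses a point of the sphere, so Lemma~\ref{lem:vK} applies with $k=d-1$. Two disjoint facets alternate if and only if one is smaller than the other in every colour. So the right side of \eqref{eq:Qcross} is the sum of $\nu(\sigma,\tau)\omega(\sigma)\omega(\tau)w(\sigma,\tau)$ over the unordered pairs of disjoint facets of $L$. By Lemma~\ref{lem:vK},
\[
Q(\omega)=\sum_{(\rho,\tau)}\lambda(\rho,\tau)\,\omega(\tau)\sum_{\sigma\supset\rho}\omega(\sigma)\,w(\sigma,\tau).
\]
The inner sum may be taken over all $\sigma\in V_{[d]}$ containing $\rho$, because its terms vanish if $\sigma\notin K$ or if $\sigma$ meets $\tau$. If $j$ is the colour missing from $\rho$, the inner sum equals
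\[
\prod_{i\ne j}(t_{\rho_i}+t_{\tau_i})\cdot\sum_{a\in V_j}(t_a+t_{\tau_j})\,\omega(\rho\cup a).
\]
This is zero because $\omega\in U$. Thus $Q(\omega)=0$, and $\omega=0$ by Lemma~\ref{lem:Q}(a). This proves \eqref{eq:nostress}.
\end{proof}

\section{The upper bounds in Theorems~\ref{thm:A} and \ref{thm:C}}

For $\rho\subseteq V$, let $O_\rho\subset\R^V$ be the cone of nonnegative vectors supported on $\rho$. We say that $K\subseteq V_{[r]}$ is \emph{a fan in dimension $m$} if some linear map $\varphi\colon\R^V\to\R^m$ is injective on $\bigcup_{\sigma\in K}O_\sigma$. In that case $x\mapsto\varphi(x)/\|\varphi(x)\|$ embeds the simplicial complex with facet set $K$ in $\Sph^{m-1}$.

The next lemma is a version of Sanyal's Gale transform argument that does not assume that all vertices survive.

\begin{lem}\label{lem:fan}
There is a set $K\subseteq V_{[r]}$ with $|K|=M_d(\n)$ that is a fan in dimension $r+d-1$.
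\end{lem}

\begin{proof}
Let $(P,\pi)$ attain $M_d(\n)$. A small perturbation of finitely many points does not decrease the number of vertices of their convex hull. So we may assume that $\pi=(\pi_1,\dots,\pi_d)$ is injective on the vertices of $P$.

The polytope $P$ is simple, of dimension $|V|-r$. Label its facets by $a\in V$ and its vertices $x_\sigma$ by $\sigma\in V_{[r]}$, so that $x_\sigma$ lies on facet $a$ if and only if $a\notin\sigma$. Let $K$ be the set of $\sigma$ for which $\pi(x_\sigma)$ is a vertex of $\pi P$. Then $|K|=M_d(\n)$.

Let $s_a$ be an affine function that is nonnegative on $P$ and vanishes on $P$ exactly along facet $a$. For each $\sigma$, the functions $1$ and $s_a$ ($a\notin\sigma$) form a basis of the affine functions on $P$. Since $P$ is bounded, $1$ is a linear combination of the $s_a$ ($a\in V$). So the map $c\mapsto\sum c_as_a$ from $\R^V$ to the affine functions is onto, with kernel of dimension $r-1$. Hence
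\[
E=\Bigl\{c\in\R^V:\sum_a c_as_a\in\operatorname{span}(1,\pi_1,\dots,\pi_d)\Bigr\}
\]
has dimension at most $r+d$. Let $v_a\in E^*$ be the coordinate functional $c\mapsto c_a$. We need two facts.

First, the $v_a$ with $a\in\sigma$ are linearly independent. Indeed, by the basis property, any values $(c_a)_{a\in\sigma}$ extend to a vector $c$ for which $\sum c_as_a$ is constant.

Second, for $\sigma\in K$ there is $c^\sigma\in E$ that is zero on $\sigma$ and positive off $\sigma$. To see this, choose a linear functional $\theta$ such that $x_\sigma$ is the unique minimizer of $\theta\circ\pi$ on $P$, and write
\[
\theta\circ\pi-\theta(\pi(x_\sigma))=\sum_{a\notin\sigma}c^\sigma_as_a .
\]
Evaluating on the edge at $x_\sigma$ that leaves facet $a$ gives $c^\sigma_a>0$.

Put $q=\sum_{a\in V}v_a$, and define $\varphi(\alpha)=\sum\alpha_av_a\in E^*/\R q$. Since $q(c^\sigma)>0$, the target has dimension at most $r+d-1$. Suppose that $\varphi(\alpha)=\varphi(\beta)$ with $\alpha\in O_\sigma$, $\beta\in O_\tau$ and $\sigma,\tau\in K$. Exchanging the two if necessary, we have
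\[
\sum\alpha_av_a=\sum\beta_av_a+\lambda q\qquad\text{with }\lambda\ge0 .
\]
At $c^\sigma$ the left side vanishes and every term on the right is nonnegative. So $\lambda=0$ and $\beta\in O_\sigma$. Linear independence now gives $\alpha=\beta$.
\end{proof}

\begin{lem}\label{lem:links}
Let $r\ge d$, and let $K\subseteq V_{[r]}$ be a fan in dimension $r+d-1$. Then
\[
|K|\le\Bigl(\prod_{i\le d}n_i-\prod_{i\le d}(n_i-2)\Bigr)\prod_{i>d}n_i
\qquad\text{and}\qquad
|K|\le2\sum_{j=1}^d|K_{[r]\setminus j}| .
\]
\end{lem}

\begin{proof}
For $\eta\in V_{[r]\setminus[d]}$ put $K^\eta=\{\rho\in V_{[d]}:\rho\cup\eta\in K\}$, and suppose $K^\eta\neq\emptyset$. The map $\varphi$ is injective on $O_\eta$, so the span of $\varphi(O_\eta)$ has dimension $r-d$.

Let $\alpha\in O_\rho$ and $\beta\in O_{\rho'}$, with $\rho,\rho'\in K^\eta$, have the same image modulo this span. Then $\varphi(\alpha+\mu)=\varphi(\beta+\mu')$ for some $\mu,\mu'\in O_\eta$, and so $\alpha=\beta$. Thus $K^\eta$ is a fan in dimension $2d-1$, and its complex embeds in $\Sph^{2d-2}$. Apply both inequalities of Theorem~\ref{thm:D} to $K^\eta$ and sum over $\eta$.
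\end{proof}

Lemma~\ref{lem:fan} and the first inequality of Lemma~\ref{lem:links} prove the upper bound in Theorem~\ref{thm:A}.

For Theorem~\ref{thm:C}, let $c(r,d)$ be the constant in its upper bound if $r\ge d$, and put $c(r,d)=1$ if $r<d$. Then $c(r,d)=2d\,c(r-1,d+1)$ for $r\ge d$. We show by induction on $r$, for all $d\geq2$, that a fan $K\subseteq V_{[r]}$ in dimension $r+d-1$ satisfies $|K|\le c(r,d)\,G_d(\n)$.

For $r<d$ this is trivial, since $G_d(\n)=n_1\cdots n_r$. Let $r\ge d$ and $j\le d$, and let $\n'$ be $\n$ with $n_j$ deleted. Then $n'_i\le n_i$ for $i<d$, and $n'_i=n_{i+1}$ for $i\ge d$. Therefore
\[
G_{d+1}(\n')=(n'_1\cdots n'_{d-1})\cdot(n'_d\,n'_{d+2}\,n'_{d+4}\cdots)\le G_d(\n).
\]
The set $K_{[r]\setminus j}$ is a fan in dimension $r+d-1=(r-1)+(d+1)-1$. By induction, it has at most $c(r-1,d+1)\,G_d(\n)$ elements. The second inequality of Lemma~\ref{lem:links} completes the induction. With Lemma~\ref{lem:fan}, this proves the upper bound in Theorem~\ref{thm:C}.

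\section{The upper bound in Theorem~\ref{thm:B}}

Here a mapping degree takes the place of van Kampen's obstruction. We write $[\,\cdot\,]\in\{0,1\}$ for the truth value of a statement.

\begin{lem}\label{lem:deg}
Let $c$ be a simplicial $(d-1)$-cycle with coefficients in $\F$. Assign a vector $v_x\in\R^d$ to each vertex $x$, so that each simplex in the support of $c$ is sent to a basis. Then
\[
\deg_u(c)=\sum_\rho c(\rho)\,\bigl[u\in\cone(v_x:x\in\rho)\bigr]
\]
has the same value for all $u$ outside the hyperplanes spanned by $d-1$ vectors of such a basis.
\end{lem}

\begin{proof}
Extending linearly and normalizing gives a continuous map from the support of $c$ to $\Sph^{d-1}$ that embeds each simplex. The sum is the image of $c$ in $H_{d-1}(\Sph^{d-1};\F)=\F$, computed by local degrees at $u/\|u\|$. Signs play no role in characteristic two.
\end{proof}

\paragraph{Setup.}
Let $P_i=\conv\{p_a:a\in V_i\}\subset\R^{d+1}$, with repeated points allowed, attain $C_d(\n)$. Put $p_\sigma=\sum_{a\in\sigma}p_a$ for $\sigma\in V_{[r]}$. Perturb the $p_a$ generically; this does not decrease the size of the silhouette. The points $\kappa(p_\sigma)$ are now distinct, and since $r\geq d$ the cone spanned by the $p_\sigma$ is full-dimensional.

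Choose a generic vector $q$ in the interior of this cone, and let a bar denote the image in $\R^{d+1}/\R q\cong\R^d$. By genericity,
\begin{equation}\label{eq:gen}
(\bar p_{\alpha_i}-\bar p_{\rho_i})_{i\in R}\text{ is a basis whenever $|R|=d$ and $\alpha,\rho\in V_R$ are disjoint.}
\end{equation}
Fix $u\in\R^d$ outside all hyperplanes spanned by $d-1$ vectors of one of these bases.

Let $K$ be the set of $\sigma$ for which $\kappa(p_\sigma)$ is a vertex of the silhouette, so $|K|=C_d(\n)$. For $\sigma\in K$ there is a linear functional $\theta_\sigma$ with
\begin{equation}\label{eq:theta}
\theta_\sigma(p_\sigma)=0,\qquad\theta_\sigma(p_\tau)>0\ \ (\tau\ne\sigma),\qquad\theta_\sigma(q)=1 .
\end{equation}
Changing one coordinate of $\sigma$ shows that
\begin{equation}\label{eq:theta2}
\theta_\sigma(p_b-p_{\sigma_i})>0\qquad\text{for all }b\in V_i\setminus\{\sigma_i\}.
\end{equation}

For $\omega\in\F^{V_{[r]}}$ and a partial transversal $\rho$, define the \emph{marginal} $\omega(\rho)=\sum_{\sigma\supseteq\rho}\omega(\sigma)$. Let $\omega_R$ be the function $\rho\mapsto\omega(\rho)$ on $V_R$. Let $W$ be the space of all $\omega$ such that
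\begin{align}
\omega(\rho)&=0\qquad\text{whenever }|\rho|\le d-1,\label{eq:W1}\\
\sum_{i\notin\col\rho}\ \sum_{a\in V_i}t_a\,\omega(\rho\cup a)&=0\qquad\text{whenever }|\rho|=d-1.\label{eq:W2}
\end{align}
Step 1 bounds the codimension of $W$. Steps 2--4 show that no nonzero element of $W$ is supported on $K$.

\paragraph{Step 1. The codimension of $W$ is at most $2(e_{d-1}+e_{d-3}+\cdots)$.}
Put $A_j=\bigoplus_{|R|=j}Z_R$, so that $\dim A_j=e_j$. If all marginals of size less than $j$ vanish, then $(\omega_R)_{|R|=j}\in A_j$. Imposing \eqref{eq:W1} one size at a time therefore costs at most $e_0+\dots+e_{d-1}$ dimensions.

The $A_j$ are the terms of the tensor product $(A,\partial)$ of the $r$ two-term chain complexes
\[
Z_i\longrightarrow\F,\qquad f\mapsto\sum_at_af(a),
\]
placed in degrees $1$ and $0$. Each of these maps is onto, since $n_i\ge2$. By the K\"unneth formula, $(A,\partial)$ has no homology in degrees below $r$. As $r\ge d$, the rank of $\partial\colon A_d\to A_{d-1}$ is $e_{d-1}-e_{d-2}+e_{d-3}-\cdots$.

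Given \eqref{eq:W1}, condition \eqref{eq:W2} says that $\partial$ annihilates $(\omega_R)_{|R|=d}$. So it costs at most this rank. Adding the two costs gives the claim.

\paragraph{Step 2. A nonzero $\omega$ supported on $K$ has a nonzero marginal of size $d$.}
Identify the affine space $H$ of functionals $\theta$ with $\theta(q)=1$ with Euclidean $\R^d$. For $\varepsilon>0$ and a partial transversal $\rho$, consider the polyhedron
\[
N_\rho=\{\theta\in H:\ \theta(p_b-p_{\rho_i})\ge\varepsilon\text{ for all }i\in\col\rho,\ b\in V_i\setminus\{\rho_i\}\}.
\]
The polyhedra $N_\sigma$ with $\sigma\in K$ are pairwise disjoint. By \eqref{eq:theta2}, we can choose $\varepsilon$ so that all of them are nonempty. Let $y_\sigma$ be the unique point of least norm in $N_\sigma$. Choose $\sigma$ in the support of $\omega$ with $\|y_\sigma\|$ maximal.

The vector $y_\sigma$ is a nonnegative combination of the inner normals of the inequalities of $N_\sigma$ that are tight at $y_\sigma$. By Carath\'eodory's theorem, at most $d$ of them are needed. Hence there is $\rho\subseteq\sigma$ with $|\rho|=d$ such that $y_\sigma$ is also the unique point of least norm in $N_\rho$.

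If $\tau\supseteq\rho$ is in the support of $\omega$, then $y_\tau\in N_\rho$ and $\|y_\tau\|\le\|y_\sigma\|$. So $y_\tau=y_\sigma$, and $\tau=\sigma$ by disjointness. Thus $\omega(\rho)=\omega(\sigma)\ne0$.

\paragraph{Step 3. A geometric formula for $Q$.}
For $|R|=d$ and $\gamma,\gamma'\in Z_R$ put
\[
B_u(\gamma,\gamma')=\sum_{\alpha,\rho\in V_R}\gamma(\alpha)\,\gamma'(\rho)\,w(\alpha,\rho)\,
\bigl[u\in\cone(\bar p_{\alpha_i}-\bar p_{\rho_i}:i\in R)\bigr].
\]
We claim that
\begin{equation}\label{eq:BQ}
B_u(\gamma,\gamma)=Q(\gamma)\qquad\text{for all }\gamma\in Z_R .
\end{equation}

Consider the join, over $i\in R$, of the discrete sets $\{(a,b)\in V_i^2:a\ne b\}$. Its facets are the disjoint pairs $(\alpha,\rho)$. The chain with coefficients $\gamma(\alpha)\gamma'(\rho)w(\alpha,\rho)$ is a cycle, because $\sum_{a\ne b}(t_a+t_b)f(a)g(b)=0$ for all $f,g\in Z_i$. Assign the vector $\bar p_a-\bar p_b$ to the vertex $(a,b)$. By \eqref{eq:gen} and Lemma~\ref{lem:deg},
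\[
B_u(\gamma,\gamma')=B_{-u}(\gamma,\gamma')=B_u(\gamma',\gamma).
\]
So $B_u$ is symmetric.

The space $Z_R$ is spanned by the indicator functions $\gamma$ of the boxes $\prod_{i\in R}\{a_i,b_i\}$ with $a_i\ne b_i$. For such a $\gamma$, only the $2^d$ ordered pairs of opposite corners contribute to $B_u(\gamma,\gamma)$. Their cones are the $2^d$ orthants of one basis, and exactly one of them contains $u$. Hence
\[
B_u(\gamma,\gamma)=\prod_{i\in R}(t_{a_i}+t_{b_i})=Q(\gamma).
\]
Lemma~\ref{lem:Q}(b) now gives \eqref{eq:BQ}.

\paragraph{Step 4. If $\omega\in W$ is supported on $K$, then $\omega=0$.}
Fix $\sigma\in K$. On the complex of partial transversals disjoint from $\sigma$, define a $(d-1)$-chain by
\[
c_\sigma(\rho)=w(\sigma_{\col\rho},\rho)\,\omega(\rho),\qquad|\rho|=d .
\]
The coefficient of its boundary at a face $\eta$ with $|\eta|=d-1$ is
\[
w(\sigma_{\col\eta},\eta)\sum_{i\notin\col\eta}\ \sum_{a\in V_i}(t_{\sigma_i}+t_a)\,\omega(\eta\cup a),
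\]
where the terms with $a=\sigma_i$ are zero. This vanishes by \eqref{eq:W1} and \eqref{eq:W2}. So $c_\sigma$ is a cycle. For $a\in V_i\setminus\{\sigma_i\}$ put $v_a=p_{\sigma_i}-p_a$, and assign $\bar v_a$ to the vertex $a$.

We claim that $-\bar p_\sigma\notin\cone(\bar v_a:a\in\rho)$ whenever $c_\sigma(\rho)\ne0$. Such a $\rho$ is contained in some $\tau\in K$, and $\tau\ne\sigma$. By \eqref{eq:theta2}, we have $\theta_\sigma(v_a)<0<\theta_\tau(v_a)$ for $a\in\rho$. Suppose that
\[
-p_\sigma=\sum_{a\in\rho}\beta_av_a+\lambda q,\qquad\beta_a\ge0,\quad\lambda\in\R .
\]
Applying $\theta_\sigma$ and using \eqref{eq:theta} gives $\lambda\ge0$. Applying $\theta_\tau$ then makes the left side negative and the right side nonnegative. This contradiction proves the claim.

The cones are closed, so they all miss a neighbourhood of $-\bar p_\sigma$. By Lemma~\ref{lem:deg}, $\deg_u(c_\sigma)=0$. By \eqref{eq:W1}, $\omega_R\in Z_R$ for $|R|=d$. Summing over $\sigma$ and using \eqref{eq:BQ}, we obtain
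\[
0=\sum_{\sigma\in K}\omega(\sigma)\deg_u(c_\sigma)
=\sum_{|R|=d}B_u(\omega_R,\omega_R)
=\sum_{|\rho|=d}t_\rho\,\omega(\rho)^2 .
\]
By Lemma~\ref{lem:Q}(a), all marginals of size $d$ vanish. By Step 2, $\omega=0$.

\medskip
Thus $|K|$ is at most the codimension of $W$, and Step 1 gives the upper bound in Theorem~\ref{thm:B}.

\section{Constructions}

\subsection{The lower bound in Theorem~\ref{thm:B}}

Choose $u_1,\dots,u_r\in\R^d$ so that any $d$ of them are linearly independent. Choose sets $T_i\subset\R$ of size $n_i$, each containing a positive and a negative number. Consider the arrangement in $\R^d$ of the hyperplanes
\[
\langle u_i,x\rangle=k+k',\qquad i\in[r],\quad k<k'\text{ consecutive in }T_i .
\]
After small generic translations of the $T_i$, no $d+1$ of these hyperplanes meet. Then, for $j\le d$, exactly $e_j$ sets of $j$ hyperplanes have a common point, and each such intersection has codimension $j$. By Zaslavsky's theorem \cite{Zas}, there are $\sum_{j\le d}e_j$ open regions, of which $\sum_{j\le d}(-1)^{d-j}e_j$ are bounded. So there are $2(e_{d-1}+e_{d-3}+\cdots)$ unbounded regions.

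For a constant $c>0$ put
\[
P_i=\conv\{(k\,u_i,\ k^2+c/r):k\in T_i\}\subset\R^d\times\R_{>0}.
\]
The minimum of the functional $\theta_x(y,h)=h-\langle x,y\rangle$ on $P_1+\dots+P_r$ is
\[
g(x)=c+\sum_{i=1}^r\min_{k\in T_i}\bigl(k^2-k\langle u_i,x\rangle\bigr).
\]
The $i$-th minimum is attained at the element of $T_i$ nearest to $\langle u_i,x\rangle/2$. So on each region the minimizing tuple is unique and constant, and different regions have different tuples. The function $g$ is continuous. It tends to $-\infty$ as $\|x\|\to\infty$, because the $u_i$ span $\R^d$ and each $T_i$ has elements of both signs.

Choose $c$ so large that $g$ is positive somewhere in every region. Then every unbounded region contains a zero $x$ of $g$. The functional $\theta_x$ is nonnegative on the sum, and vanishes only at the vertex given by the tuple of that region. That vertex is therefore the only preimage of a vertex of the silhouette. Different unbounded regions give different vertices of the silhouette. This completes the proof of Theorem~\ref{thm:B}.

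\subsection{Equality in Theorem~\ref{thm:A}}

For $r=d$, equality follows from the construction above and \eqref{eq:chain}. For the remaining cases it suffices to show that $M_d(\n,2)\ge2M_d(\n)$ when $r\ge d$.

Let $(P,\pi)$ attain $M_d(\n)$. After perturbing $\pi$, we may assume that $\dim\pi P=d$. Choose a point beyond one facet of $\pi P$ and beneath all the others, and a hyperplane through this point that misses $\pi P$. Apply a projective transformation that sends the hyperplane to infinity and the point to the direction of the last coordinate. As in the proof of \eqref{eq:chain}, the result is an affine image of a projective copy of $P$. We may therefore assume that all facets of $\pi P$ but one are lower facets. Since $d\geq2$, every vertex of $\pi P$ lies on a lower facet. So every vertex is the unique minimizer of a functional with positive last coefficient.

For $b>2\max_P\pi_d$, the polytope
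\[
P'=\{(x,y):x\in P,\ \pi_d(x)\le y\le b-\pi_d(x)\}
\]
is combinatorially equivalent to $P\times\Delta_1$. Its image under $(x,y)\mapsto(\pi_1(x),\dots,\pi_{d-1}(x),y)$ is the convex hull of $\pi P$ and its mirror image in the hyperplane $y=b/2$. The functionals just found show that all vertices of $\pi P$ remain vertices. By symmetry, so do their mirror images. This completes the proof of Theorem~\ref{thm:A}.

\subsection{The lower bound in Theorem~\ref{thm:C}}

Consider functions $y_1,\dots,y_r$ on $\R^{d-1}$ defined recursively by
\begin{equation}\label{eq:rec}
y_i(x)=\max_{a\in V_i}\ell_a(x),\qquad
\ell_a(x)=\langle c_a,(x,1)\rangle+\sum_{j<i}m_{aj}\,y_j(x)\quad(a\in V_i),
\end{equation}
where $c_a\in\R^d$ and $m_{aj}\in\R$. Call $\sigma\in V_{[r]}$ a \emph{pattern} if there is an $x$ at which, for every $i$, the $i$-th maximum is attained only by $\sigma_i$.

\begin{lem}\label{lem:patterns}
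The number of patterns is at most $M_d(\n)$.
\end{lem}

\begin{proof}
We may assume that all $m_{aj}\ge0$. Indeed, for $i=1,\dots,r$ in turn, add the same large multiple of $y_1+\dots+y_{i-1}$ to all $\ell_a$ with $a\in V_i$, and rewrite the later $\ell_a$ in terms of the new $y_i$. This does not change the patterns.

Define
\[
P=\Bigl\{z\in\R_{\ge0}^V:\ \sum_{a\in V_j}z_a=1+\sum_{i>j}\sum_{a\in V_i}m_{aj}z_a\ \text{ for all }j\in[r]\Bigr\},
\qquad\pi(z)=\sum_a z_ac_a .
\]
Solve the equations in the order $j=r,\dots,1$. Each right side is at least $1$ and involves only coordinates already chosen. So $P$ is bounded, and the supports of its points are exactly the subsets of $V$ that meet every $V_j$. The nonempty faces of $P$ correspond to these supports, ordered by inclusion. Hence $P$ is combinatorially equivalent to $\prod\Delta_{n_i-1}$. Let $z^\sigma$ be its vertex with support $\sigma$.

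Multiplying the $j$-th equation by $y_j(x)$ and summing gives, for $z\in P$,
\[
\sum_jy_j(x)-\langle\pi(z),(x,1)\rangle=\sum_i\sum_{a\in V_i}z_a\bigl(y_i(x)-\ell_a(x)\bigr)\ge0 .
\]
If $x$ witnesses the pattern $\sigma$, then equality holds exactly for $z=z^\sigma$. So $\pi(z^\sigma)$ is a vertex of $\pi P$ whose only preimage is $z^\sigma$.
\end{proof}

For $m\ge2$, let $\psi_m\colon\R\to\R$ be the continuous piecewise linear function with breakpoints $k/(2m-1)$ for $0<k<2m-1$, and with
\[
\psi_m\Bigl(\frac{k}{2m-1}\Bigr)=\begin{cases}0&k\text{ even,}\\1&k\text{ odd,}\end{cases}
\qquad 0\le k\le2m-1 .
\]
The breakpoints cut $(0,1)$ into $2m-1$ open intervals, and $\psi_m$ maps each of them onto $(0,1)$. There are $m-1$ convex and $m-1$ concave breakpoints. So $\psi_m=g_m-h_m$, where $g_m$ and $h_m$ are maxima of $m$ affine functions and have, respectively, these two sets of breakpoints. On each of the $2m-1$ intervals the two maximizers are unique, and together they determine the interval.

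Now let $n_1\ge\dots\ge n_r$ and $k=\lfloor(r-d+1)/2\rfloor$. Since $M_d$ is symmetric in the $n_i$, we may use the colours in any order in \eqref{eq:rec}. A maximum with fewer than $n_i$ terms can be padded with copies of one of its terms minus $1$. Put $\xi_0=x_1$, and use the colours as follows.
\begin{itemize}
\item For $j=1,\dots,k$, let $m=n_{d+2j-1}$. The colours $d+2j-2$ and $d+2j-1$ compute $g_m(\xi_{j-1})$ and $h_m(\xi_{j-1})$. Let $\xi_j=\psi_m(\xi_{j-1})$ be their difference.
\item Colour $1$ computes a convex piecewise linear function of $\xi_k$ with $n_1$ pieces and all breakpoints in $(0,1)$.
\item For $2\le i\le d-1$, colour $i$ computes a convex piecewise linear function of $x_i$ with $n_i$ pieces.
\item If $r-d$ is even, the remaining colour $r$ computes the zero function.
\end{itemize}
This is a recursion of the form \eqref{eq:rec}. Since every interval of every sawtooth is mapped onto $(0,1)$, all combinations of intervals and pieces occur. Different combinations give different patterns. By Lemma~\ref{lem:patterns},
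\[
M_d(\n)\ \ge\ n_1\cdots n_{d-1}\prod_{j=1}^k(2n_{d+2j-1}-1)\ \ge\ G_d(\n).
\]
This completes the proof of Theorem~\ref{thm:C}.

\end{document}
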